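\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ov}{\overline}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{{\mathbb{Q}_l}}
\newcommand{\Zl}{{\mathbb{Z}_l}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\L}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ri}{\rightarrow}
\newcommand{\iri}{\hookrightarrow}
\newcommand{\sri}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
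\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The structure of Selmer groups]{The structure of Selmer groups in $l$-adic Lie extensions of function fields of characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a function field over a subfield $\bF$ of $\ov{\bF}_p$, let $A/F$ be an abelian variety and let $\F/F$ be an infinite $l$-adic Lie extension, with $l\neq p$. We prove a dichotomy for the dual $\S$ of the $l$-part of the Selmer group of $A$ over $\F$. If $\bF$ does not contain the $\Z_l$-extension of $\bF_p$ and finitely many places ramify, then $\S$ is always a torsion Iwasawa module, whether or not $\F$ contains the arithmetic $\Z_l$-extension. If $\bF$ does contain it, then $\S$ is torsion-free apart from one explicit exception. In this second case we decide when $\S$ is finitely generated, compute its rank and, for non-isotrivial elliptic curves and arbitrary $\Z_l^d$-extensions, determine it up to isomorphism.

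\vspace{.5truecm}

\noindent{\sc R\'esum\'e.} Nous \'etudions le dual $\S$ du groupe de Selmer $l$-primaire d'une vari\'et\'e ab\'elienne sur une extension de Lie $l$-adique d'un corps de fonctions de caract\'eristique $p\ne l$. Si le corps des constantes ne contient pas la $\Z_l$-extension de $\bF_p$ et si un nombre fini de places se ramifient, $\S$ est toujours de torsion. S'il la contient, $\S$ est sans torsion, \`a une exception pr\`es, et nous d\'ecrivons sa structure.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a function field in one variable whose constant field $\bF$ is contained in $\ov{\bF}_p$, and let $A/F$ be an abelian variety of dimension $g\ge1$, with dual $A^t$. Fix a prime $l\neq p$ and a Galois extension $\F/F$ whose group $G$ is an $l$-adic Lie group of dimension $d\geq 1$. Write $R$ for the set of places of $F$ which ramify in $\F$, and $\S$ for the Pontrjagin dual of the Selmer group $Sel_A(\F)_l$. It is a module over $\L:=\Zl[[G]]$.

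Bandini and Longhi \cite{BL} studied $\S$ when $A=E$ is a non-isotrivial elliptic curve with good or split multiplicative reduction everywhere and $G\simeq\Z_l^d$. There are two cases, according to whether or not $\bF$ contains the $\Zl$-extension $\bF_p^{(l)}$ of $\bF_p$. If it does not, $\F$ must be the arithmetic extension $\bF_p^{(l)}F$, and \cite[Theorem 1.1]{BL} says that $\S$ is finitely generated, and torsion when $Sel_E(F)_l$ is finite. If it does, \cite[Theorem 1.2]{BL} says that $\S$ is finitely generated when $R$ is finite, and torsion when in addition $Sel_E(F)_l$ is finite and every $v\in R$ is a place of good reduction with $E[l^\infty](F_v)$ finite.

We prove the following two theorems.

\begin{thm}\label{Main1}
Suppose that $\bF_p^{(l)}\not\subset\bF$ and that $R$ is finite. Then, for every $A$ and every $G$, the $\L$-module $\S$ is finitely generated and torsion.
\end{thm}

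For the second one we take $G$ to be pro-$l$ and torsion-free, which can always be achieved by replacing $F$ with a finite subextension of $\F$. Put
\[ s:=\corank_\Zl Sel_A(F)_l\,,\quad c:=\corank_\Zl A[l^\infty](F)\,,\quad c_v:=\corank_\Zl A[l^\infty](F_v)\,. \]
The second syzygy $\Omega^2N$ of a finitely generated $\L$-module $N$ is the kernel of the map $Q_1\ri Q_0$ in a minimal free presentation $Q_1\ri Q_0\sri N$.

\begin{thm}\label{Main2}
Suppose that $\bF_p^{(l)}\subset\bF$ and that $G$ is pro-$l$ and torsion-free. The set $R$ may be infinite.
\begin{itemize}
\item[{\bf 1.}] $\S$ is finitely generated if and only if $A[l](F_v)=0$ for all but finitely many $v\in R$. In that case
\[ \rank_\L\S=s-2c+\sum_{v\in R}c_v\ . \]
\item[{\bf 2.}] $\S$ is torsion-free, unless $d=1$, $R=\emptyset$ and $A[l^\infty](\F)$ is infinite. In that case its torsion submodule is isomorphic to the $l$-adic Tate module of $A^t(\F)$.
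\item[{\bf 3.}] If $R\neq\emptyset$, or if $A$ is a non-isotrivial elliptic curve, or if $A^t[l](F)=0$, then
\[ \S\simeq\Omega^2\big(A[l^\infty](\F)^\vee\big)\oplus\L^J \]
for a finite or countable set $J$. In all other cases $\S$ is the quotient of a module of this form by a free submodule of rank at most $2g$.
\end{itemize}
\end{thm}

Part {\bf 1} determines the cardinality of $J$, so the isomorphism in part {\bf 3} describes $\S$ completely. In the setting of \cite[Theorem 1.2]{BL} this gives

\begin{cor}\label{MainCor}
Suppose that $\bF_p^{(l)}\subset\bF$. Let $E/F$ be any non-isotrivial elliptic curve and $\F/F$ any $\Z_l^d$-extension. Then $\S$ is torsion-free. It is a product of copies of $\L$ if and only if $d=1$ or $E[l](F)=0$. Moreover the following are equivalent:
\begin{itemize}
\item[{\bf 1.}] $\S$ is $\L$-torsion;
\item[{\bf 2.}] $Sel_E(\F)_l=0$;
\item[{\bf 3.}] $Sel_E(F)_l$ is finite and $E[l^\infty](F_v)$ is finite for every $v\in R$.
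\end{itemize}
\end{cor}

Thus two of the four hypotheses in the torsion criterion of \cite{BL} (finiteness of $R$ and good reduction) can be dropped, the other two are necessary, and they force the Selmer group to vanish.

\begin{rem}
For unramified extensions the torsion points and the rank do not determine $\S$ in general (Example \ref{Constant}), so some restriction is needed in Theorem \ref{Main2}.3. In Theorem \ref{Main1} the finiteness of $R$ is automatic for $G\simeq\Z_l^d$, by \cite[Proposition 4.3]{BL}. For general $G$ we do not know whether it can be weakened to the finite generation of $\S$.
\end{rem}

Theorem \ref{Main1} was known for global $F$ when $\F$ contains $\bF_p^{(l)}F$. After results of Bandini and Valentino \cite{BV1}, who also proved finite generation, this case was settled by Witte \cite{Wi} and by Deng, Kezuka, Li and Lim \cite{DKLL}; see also Ray \cite{Ra}. Their proofs show that $\S$ is finitely generated over the Iwasawa algebra of $\Gal(\F/\bF_p^{(l)}F)$, so that even $\S/l\S$ is torsion over $\bF_l[[G]]$. The new case is that of extensions which do not contain $\bF_p^{(l)}F$, such as the $PGL_2$-towers attached to elliptic curves. There $\S/l\S$ need not be torsion (Proposition \ref{Mu}), and a different argument is needed. As consequences we get a power saving for Mordell-Weil ranks in all these towers (Corollary \ref{Growth}), and we remove both cohomological hypotheses from the theorem of \cite{BV2} on pseudo-null submodules (Corollary \ref{PsNull}).

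The closest predecessors of Theorem \ref{Main2}, besides \cite{BL}, are the computations of the $\L$-rank by Ellenberg \cite{El} for elliptic curves and by Pacheco \cite{Pa} for abelian varieties (modulo the trace). They take a separably closed constant field, a finite set $R$ and a characteristic large enough to exclude wild ramification. For constant coefficients, freeness results in the spirit of part {\bf 3} are due to Ihara \cite{Ih}, Greither and Popescu \cite{GP} and Asvin G \cite{As}.

The proof of Theorem \ref{Main1} combines Harris' theorem on coinvariants \cite{Ha} with the Riemann hypothesis over finite fields. The latter enters through the positivity argument of Drinfeld and Vl\u adu\c t \cite{DV}; for elliptic curves, an estimate like the one we need was obtained by Zykin \cite[\S6]{Zy}. For Theorem \ref{Main2} we realize $\S$ as the homology of a three-term complex of free modules, and use duality on the curve to decide when the first differential splits. This follows the approach to Iwasawa modules of Jannsen \cite{Ja1} and, like \cite{El} and \cite{DKLL}, relies on Galois groups of cohomological dimension one.

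Section 2 fixes the notation and section 3 contains the lemmas. The theorems are proved in section 4, which ends with the applications.

\section{The setting and the Selmer groups}
\subsection{Notations}
\subsubsection{Fields} The absolute Galois group of a field $L$ is $G_L$, and $C/\bF$ is the smooth projective curve with function field $F$. We fix a nonempty set of places $\Sigma$ which contains $R$ and the places of bad reduction of $A$, and such that $\Sigma_0:=\Sigma-R$ is finite. Let $F_\Sigma$ be the maximal separable extension of $F$ unramified outside $\Sigma$, and put $\pi:=\Gal(F_\Sigma/F)$. When $\Sigma$ is finite, $\pi$ is the fundamental group of the affine curve $U:=C-\Sigma$. The condition $\bF_p^{(l)}\subset\bF$ means that $G_\bF$ has order prime to $l$.

Choose an embedding $G\subset GL_r(\Zl)$. We let $G_n$ be the kernel of $G\ri GL_r(\Z/l^n\Z)$, with fixed field $F_n$, and put $\delta_n:=[F_n:F]$.

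\subsubsection{Abelian varieties} We write $W:=A[l^\infty]$ and $W':=A^t[l^\infty]$. Their Tate modules are $T$ and $T'$, and $V:=T\otimes\Ql$, $V':=T'\otimes\Ql$. The Weil pairing identifies $T'$ with $\Hom(W,\bmu_{l^\infty})$. The module $T'_v:=H^0(F_v,T')$ is a direct summand of $T'$ over $\Zl$, and $T'_v\otimes\Ql/\Zl$ is the divisible part $W'(F_v)_{div}$ of $W'(F_v)$. Since $A$ and $A^t$ are isogenous, $T'_v$ has rank $c_v$ and $H^0(F,T')$ has rank $c$.

\subsubsection{Modules} The Pontrjagin dual of $M$ is $M^\vee$, and $M^*:=\Hom_\L(M,\L)$. We pass between left and right modules by inversion in $G$. If $G$ is pro-$l$ and torsion-free, $\L$ is a Noetherian local ring without zero divisors, with maximal ideal $\m$. By a \emph{free} module we mean a direct product $\L^J$; every projective compact $\L$-module is then free \cite[V, \S2]{NSW}. For general $G$, a module is called torsion (or torsion-free) if it is so over the Iwasawa algebra of an open torsion-free pro-$l$ subgroup.

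\subsection{Selmer groups} Let $F\subset L\subset F_\Sigma$. Since $l\ne p$ and the residue fields are algebraic over $\bF_p$, the local Kummer maps are zero (cf. \cite[Proposition 3.1]{BL}). Hence
\[ Sel_A(L)_l=\Ker\Big\{H^1(L,W)\ri\prod_w H^1(L_w,W)\Big\}\subset H^1(F_\Sigma/L,W)\ , \]
where $w$ runs through all places of $L$. In particular $\S$ is a quotient of
\[ \X:=H^1(F_\Sigma/\F,W)^\vee\ . \]
If $\bF_p^{(l)}\subset\bF$, unramified local classes are trivial. In that case a class in $H^1(F_\Sigma/L,W)$ lies in the Selmer group as soon as it is trivial at the places above $\Sigma$.

\section{Auxiliary lemmas}
In the first three lemmas $G$ is pro-$l$ and torsion-free.

\begin{lemma}\label{Harris}
Let $\mathcal O$ be $\Zl$ or $\bF_l$ and let $M$ be a finitely generated $\mathcal O[[G]]$-module. Then
\[ \rank_{\mathcal O}M_{G_n}=\delta_n\rank_{\mathcal O[[G]]}M+O(\delta_n^{1-1/d})\ , \]
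and $\rank_{\mathcal O}H_i(G_n,M)=O(\delta_n^{1-1/d})$ for every $i\geq1$.
\end{lemma}

\begin{proof}
The first formula is Harris' theorem \cite{Ha}, in the form given in \cite[Theorem 2.1]{BLLS}. Apply it to the terms of an exact sequence $M_1\iri\mathcal O[[G]]^a\sri M$ to get the bound for $i=1$. The others follow from $H_{i+1}(G_n,M)\simeq H_i(G_n,M_1)$.
\end{proof}

The next statement is contained in \cite[Corollary 2.6]{Ja1}; for $d=1$ see also \cite[5.5.7]{NSW}.

\begin{lemma}\label{Adjoint}
Let $N$ be a $\L$-module which is finitely generated over $\Zl$. Then $N^*=0$. The module $\Ext^1_\L(N,\L)$ is zero if $d\geq2$, and is isomorphic to $\Hom_\Zl(N,\Zl)$ if $d=1$.
\end{lemma}

\begin{lemma}\label{Syzygy}
Let $P$ be a free $\L$-module and $P'$, $P_0$ free $\L$-modules of finite rank.
\begin{itemize}
\item[{\bf 1.}] A map $P'\ri P$ which is injective modulo $\m$ is injective and has free cokernel.
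\item[{\bf 2.}] If a continuous map $P\ri P_0$ has cokernel $N$, its kernel is the direct sum of $\Omega^2N$ and a free module.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} The composite with the projection of $P$ onto a suitable finite set of factors is bijective modulo $\m$, hence bijective. The cokernel is then isomorphic to the product of the other factors.

{\bf 2.} Let $Q_1\ri Q_0\sri N$ be a minimal presentation. A lift $P_0\ri Q_0$ of the identity of $N$ is onto by Nakayama's lemma, so $P_0=Q_0\oplus Q$ with $Q$ free and mapping to zero in $N$. The kernel $K$ of $P_0\ri N$ therefore has the minimal cover $Q_1\oplus Q\sri K$, whose kernel is $\Omega^2N$. In the same way $P\sri K$ lifts to a split surjection $P\ri Q_1\oplus Q$, whose kernel is projective and hence free.
\end{proof}

We now recall duality for a curve over a field with no $l$-extensions.

\begin{lemma}\label{Duality}
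Assume $\bF_p^{(l)}\subset\bF$. Let $M$ be a finite $l$-primary $\pi$-module and $M':=\Hom(M,\bmu_{l^\infty})$.
\begin{itemize}
\item[{\bf 1.}] For every $v$ one has $H^2(F_v,M)=0$, and the cup product identifies $H^1(F_v,M)^\vee$ with $H^0(F_v,M')$.
\item[{\bf 2.}] $H^2(\pi,M)=0$, and $H^1(\pi,M)$ is finite if $\Sigma$ is finite.
\item[{\bf 3.}] There is an exact sequence
\[ H^1(\pi,M)\ri\bigoplus_{v\in\Sigma}H^1(F_v,M)\ri H^0(F,M')^\vee\ri0\ , \]
in which the second map is dual to the diagonal $H^0(F,M')\ri\prod_{v\in\Sigma}H^0(F_v,M')$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $H^1(F_v,\bmu_{l^\infty})=F_v^\times\otimes\Ql/\Zl$ is identified with $\Ql/\Zl$ by $\deg(v)\ord_v$; note that $\deg(v)$ is prime to $l$. Suppose first that $\bF=\ov\bF_p$ and that $\Sigma$ is finite. Part {\bf 1} holds because $G_{F_v}$ is an extension of $\Zl(1)$ by a group of order prime to $l$. Part {\bf 2} holds because $U$ is an affine curve and $H^2(\pi,M)$ injects into $H^2(U,M)=0$. Part {\bf 3} is the sequence
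\[ H^1(U,M)\ri\bigoplus_{v\in\Sigma}H^1(F_v,M)\ri H^2_c(U,M)\ri H^2(U,M) \]
combined with Poincar\'e duality \cite[V.2]{Mi}. For general $\bF$ take $G_\bF$-invariants: on finite $l$-primary modules this is an exact functor which commutes with duals. For infinite $\Sigma$ take the direct limit over finite subsets, recalling that unramified local classes are trivial.
\end{proof}

\begin{lemma}\label{Local}
Assume that $\bF_p^{(l)}\subset\bF$ and that $G$ is pro-$l$ and torsion-free.
\begin{itemize}
\item[{\bf 1.}] $H^1(F_v,W)^\vee\simeq T'_v$, so that $H^1(F_v,W)\simeq(\Ql/\Zl)^{c_v}$.
\item[{\bf 2.}] If $A$ has good reduction at $v$, then $W(F_v)$ and $W'(F_v)$ are divisible. In particular $c_v=\dim_{\bF_l}A[l](F_v)$.
\item[{\bf 3.}] A place $v\notin R$ splits completely in $\F$. If $v\in R$, then $H^1(\F_w,W)=0$ for all $w|v$.
\end{itemize}
\end{lemma}

\begin{proof}
Part {\bf 1} is the limit of Lemma \ref{Duality}.1 for $M=A[l^n]$. In part {\bf 2} the group $G_{F_v}$ acts through a quotient of order prime to $l$, so the invariants form a direct summand. For part {\bf 3}, an $l$-Sylow subgroup of $G_{F_v}$ is isomorphic to $\Zl$, lies in the inertia group and maps onto the decomposition group in $G$. If $v\notin R$ its image is trivial. If $v\in R$ it injects into $G$, because $G$ is torsion-free, and so $G_{\F_w}$ has order prime to $l$.
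\end{proof}

The following is a form of the well-known fact that narrow Mordell-Weil groups of elliptic surfaces are torsion-free (cf. \cite{Sh}).

\begin{lemma}\label{Narrow}
Let $E/F$ be a non-isotrivial elliptic curve. No point $y\in E(F)$ of order $l$ belongs to $E[l^\infty](F_v)_{div}$ for every $v$.
\end{lemma}

\begin{proof}
Suppose $y$ is such a point. We may assume $\bF=\ov\bF_p$. At a place of additive reduction $E[l^\infty](F_v)$ is finite, so $E$ is semistable. At a bad place $E$ is a Tate curve, of period $q_v$ say, and $E[l^\infty](F_v)_{div}=\bmu_{l^\infty}$. Thus $\langle y\rangle=\bmu_l$, and $E_1:=E/\langle y\rangle$ has period $q_v^l$. It follows that the minimal discriminants satisfy $\deg\Delta_{E_1}=l\deg\Delta_E$.

On the other hand an isogeny of degree prime to $p$ induces an isomorphism between the line bundles $\omega$ of invariant differentials of the N\'eron models, and $\deg\Delta=12\deg\omega$. Hence $\deg\Delta_E=0$. Then $j(E)$ has no poles and is constant, a contradiction.
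\end{proof}

The last lemma is the one which uses the Riemann hypothesis.

\begin{lemma}\label{Sublinear}
Assume that $\bF$ is finite, $\Sigma$ is finite, $G$ is pro-$l$ and $A[l]\subset A(F)$. Then
\[ \corank_\Zl H^1(F_\Sigma/F_n,W)=o(\delta_n)\ . \]
\end{lemma}

\begin{proof}
Let $U_n\ri U$ be the \'etale cover with function field $F_n$, let $k_n$ be its constant field and put $e_n:=[k_n:\bF]$. The curve $\ov U_n:=U_n\otimes_{k_n}\ov\bF_p$ is a Galois cover of $\ov U:=U\otimes_\bF\ov\bF_p$, whose group is an $l$-group of order $\delta_n/e_n$. The regular representation of this group over $\bF_l$ has trivial composition factors. So Shapiro's lemma gives $\dim H^1(\ov U_n,\bF_l)\le b\,\delta_n/e_n$, with $b:=\dim H^1(\ov U,\bF_l)$. As $A[l]$ is constant, we get
\begin{equation}\label{Betti}
\dim H^1(\ov U_n,\Ql)\le b\,\delta_n/e_n\ ,\qquad \dim H^1(\ov U_n,V)\le 2gb\,\delta_n/e_n\ .
\end{equation}
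Let $m_n$ be the multiplicity of $1$ as an eigenvalue of the geometric Frobenius of $k_n$ on $H^1_c(\ov U_n,V')$, which is the dual of $H^1(\ov U_n,V)$. By the Hochschild-Serre sequence the corank in the statement is at most $2g+m_n$. If $e_n\ri\infty$ the lemma follows from \eqref{Betti}. Otherwise $k_n$ is a fixed field $\bF_q$ for all large $n$, as we now assume.

Fix an isomorphism $\ov\Q_l\simeq\mathbb C$. Form a list of numbers $\alpha$ consisting of the eigenvalues of Frobenius on $H^1_c(\ov U_n,V')$, together with $2g$ copies of $q^{-1/2}\lambda$ for each eigenvalue $\lambda$ on $H^1_c(\ov U_n,\Ql)$. Form a list of numbers $\beta$ in the same way from the groups $H^2_c$. There are at most $4gb\,\delta_n$ numbers $\alpha$, by \eqref{Betti}, and at most $4g$ numbers $\beta$. The sheaf $V'$ is pure of weight $-1$, so $|\alpha|\le1$ and $|\beta|\le q^{1/2}$ by \cite[Th\'eor\`eme 3.3.1]{De}. The groups $H^0_c$ vanish, and for $j\geq1$ the trace formula reads
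\[ \sum_\beta\beta^j-\sum_\alpha\alpha^j=\sum_{x\in U_n(\bF_{q^j})}\Big({\rm Tr}(\Fr_x|V')+2g\,q^{-j/2}\Big)\ . \]
Every term on the right has nonnegative real part. Therefore
\begin{equation}\label{PowerSums}
{\rm Re}\sum_\alpha\alpha^j\le4g\,q^{j/2}\ .
\end{equation}
For an integer $t\geq1$ put
\[ K_t(z):=1+2\sum_{j=1}^{t-1}\Big(1-\frac jt\Big){\rm Re}\,z^j\ . \]
On the unit circle $K_t(z)=|1+z+\dots+z^{t-1}|^2/t$. Being harmonic, $K_t$ is nonnegative on the closed unit disc, and $K_t(1)=t$. By \eqref{PowerSums},
\[ t\,m_n\le\sum_\alpha K_t(\alpha)\le4gb\,\delta_n+8g\,t\,q^{t/2}\ . \]
Hence $\limsup m_n/\delta_n\le4gb/t$ for every $t$.
\end{proof}

\section{The structure of $Sel_A(\F)_l$}

\subsection{The case $\bF_p^{(l)}\not\subset\bF$}
Since $\S$ is a quotient of $\X$, Theorem \ref{Main1} is a consequence of the following

\begin{thm}\label{Torsion}
If $\bF_p^{(l)}\not\subset\bF$ and $\Sigma$ is finite, then $\X$ is a finitely generated torsion $\L$-module.
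\end{thm}

\begin{proof}
Restriction from $\F$ to $\F(A[l])$ has finite kernel on $H^1(\cdot,W)$, and the claim can be checked over an open subgroup of $G$. So we may assume that $A[l]\subset A(F)$ and that $G$ is pro-$l$ and torsion-free. Let $\Pi$ be the maximal pro-$l$ quotient of $\pi$ and $H$ the kernel of $\Pi\ri G$. The kernel of $\pi\ri\Pi$ acts trivially on $W$ and has no nontrivial pro-$l$ quotient. Hence $\X=H^1(H,W)^\vee$.

\subsubsection{Reduction to a finite constant field}
By hypothesis there is a finite field $\bF_q\subset\bF$ such that $\Gal(\bF/\bF_q)$ has order prime to $l$. Enlarging $\bF_q$ inside $\bF$, we may assume that $U$, the abelian scheme over $U$ extending $A$ and its $l$-torsion sections are defined over $\bF_q$. Let $\pi_q$ be the fundamental group of the model of $U$ over $\bF_q$, and $\Pi_q$ its maximal pro-$l$ quotient.

The index of $\pi$ in $\pi_q$ is prime to $l$, so the maps $H^i(\pi_q,\bF_l)\ri H^i(\pi,\bF_l)$ are injective. The group $H^1(\pi,\bF_l)$ is finite and is the union of the groups $H^1(\pi_q,\bF_l)$ as $\bF_q$ grows, so we may assume that the map is bijective for $i=1$. Since $H^2(\Pi_q,\bF_l)$ injects into $H^2(\pi_q,\bF_l)$, the homomorphism $\Pi\ri\Pi_q$ induces a bijection on $H^1(\cdot,\bF_l)$ and an injection on $H^2(\cdot,\bF_l)$. It is therefore an isomorphism \cite[1.6.15]{NSW}, and it is compatible with the actions on $W$. The image of $H$ cuts out an extension of $\bF_q(C)$ with the same group $G$ and the same module $\X$. Thus we may assume that $\bF$ is finite.

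\subsubsection{The rank}
For every $n$ there is an exact sequence
\begin{equation}\label{InfRes}
H^1(G_n,W(\F))\iri H^1(F_\Sigma/F_n,W)\ri(\X_{G_n})^\vee\ri H^2(G_n,W(\F))\ .
\end{equation}
The second and fourth terms are cofinitely generated over $\Zl$, so $\X$ is finitely generated by Nakayama's lemma. Their coranks are $o(\delta_n)$, by Lemma \ref{Sublinear} and by Lemma \ref{Harris} applied to $W(\F)^\vee$. Hence $\rank_\Zl\X_{G_n}=o(\delta_n)$, and Lemma \ref{Harris} gives $\rank_\L\X=0$.
\end{proof}

\subsection{The case $\bF_p^{(l)}\subset\bF$}
Throughout this subsection $\bF_p^{(l)}\subset\bF$ and $G$ is pro-$l$ and torsion-free. In the next proposition we also allow $G=1$.

\begin{prop}\label{Complex}
There is a complex $P_2\ri P_1\ri P_0$ of free $\L$-modules, with $P_0$ and $P_2$ of finite rank, which has the following properties.
\begin{itemize}
\item[{\bf 1.}] Its homology is $W(\F)^\vee$ at $P_0$ and $\S$ at $P_1$.
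\item[{\bf 2.}] $P_1$ has finite rank if and only if $\sum_{v\in R}c_v<\infty$, and then
\begin{align*}
\rank P_1-\rank P_0-\rank P_2&=\corank_\Zl H^1(\pi,W)-c-\sum_{v\in\Sigma_0}c_v\\
&=s-2c+\sum_{v\in R}c_v\ .
\end{align*}
\item[{\bf 3.}] The map $P_2/\m P_2\ri P_1/\m P_1$ is injective if $R\neq\emptyset$. If $R=\emptyset$, its kernel is isomorphic to
\[ \{\,y\in A^t[l](F)\ :\ y\in W'(F_v)_{div}\text{ for every place }v\,\}\ . \]
\item[{\bf 4.}] If $R=\emptyset$, then $\Coker(P_1^*\ri P_2^*)\simeq B^\vee$ for a $G$-module $B$ such that $W'(\F)_{div}\subset B\subset W'(\F)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Map(G,W)$ be the group of continuous maps $G\ri W$. It has commuting actions of $\sigma\in\pi$ and $\tau\in G$, given by $(\sigma f)(x)=\sigma f(\sigma^{-1}x)$ and $(\tau f)(x)=f(x\tau)$. Writing $Z^1$ for continuous $1$-cocycles, consider the discrete $G$-modules
\[ I^0:=\Map(G,W)\ ,\qquad I^1:=Z^1(\pi,I^0)\ ,\qquad I^2:=\bigoplus_{v\in\Sigma_0}H^1(F_v,I^0)\ . \]
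The coboundary and the localization maps make $I^0\ri I^1\ri I^2$ a complex. We put $P_i:=(I^i)^\vee$.

By Shapiro's lemma $H^i(\pi,I^0)=H^i(F_\Sigma/\F,W)$. A place $v\in\Sigma_0$ splits completely in $\F$, so $H^1(F_v,I^0)=\Map(G,H^1(F_v,W))$, and a class vanishes in this group exactly when it is trivial at all $w|v$. The places above $R$ impose no condition on the Selmer group, by Lemma \ref{Local}.3. This proves {\bf 1}.

\subsubsection{Freeness and ranks}
We have $P_0\simeq\L^{2g}$, and $P_2$ is free of rank $\sum_{v\in\Sigma_0}c_v$ by Lemma \ref{Local}.1. For a finite $l$-primary $G$-module $X$,
\[ \Hom_G(X,I^1)=Z^1(\pi,\Hom(X,W))\ , \]
where $\pi$ acts diagonally on $\Hom(X,W)$. The functor $X\mapsto\Hom(X,W)$ is exact because $W$ is divisible. The functor $Z^1(\pi,\cdot)$ is exact on finite $l$-primary modules, because the obstruction to lifting a cocycle lies in an $H^2$, which is zero by Lemma \ref{Duality}.2. Hence $I^1$ is an injective discrete $\L$-module. So $P_1$ is projective, and therefore free.

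The rank of $P_1$ is the corank of $(I^1)^G=Z^1(\pi,W)$. We compute it from the exact sequences
\[ 0\ri W(F)\ri W\ri Z^1(\pi,W)\ri H^1(\pi,W)\ri0\ , \]
\[ 0\ri Sel_A(F)_l\ri H^1(\pi,W)\ri\bigoplus_{v\in\Sigma}H^1(F_v,W)\ri H^0(F,T')^\vee\ri0\ , \]
the second of which is the limit of Lemma \ref{Duality}.3 for $M=A[l^n]$. The group $Sel_A(F)_l$ is cofinitely generated, by Lemma \ref{Duality}.2 for a finite set of places. Part {\bf 2} follows.

\subsubsection{The first differential}
Let $X$ be as above and put $M:=\Hom(X,W)$, so that $M'=X\otimes T'$. The map $\Hom_G(X,I^1)\ri\Hom_G(X,I^2)$ is the composite
\[ Z^1(\pi,M)\ri\bigoplus_{v\in\Sigma_0}H^1(F_v,M)\ri\bigoplus_{v\in\Sigma_0}\Hom(X,H^1(F_v,W))\ . \]
By local duality the second arrow is dual to the sum of the maps $X\otimes T'_v\ri H^0(F_v,M')$, which are injective because $T'_v$ is a direct summand of $T'$. The dual of the composite is the map $\partial_X\colon P_2\widehat\otimes_\L X\ri P_1\widehat\otimes_\L X$.

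Take $(y_v)\in\bigoplus_{v\in\Sigma_0}X\otimes T'_v$ and extend it by $y_v=0$ for $v\in R$. It lies in $\Ker\partial_X$ if and only if the extended family is orthogonal to the image of $H^1(\pi,M)$. By Lemma \ref{Duality}.3 this means that all the $y_v$, for $v\in\Sigma$, are equal to one element of $H^0(F,M')$. Thus $\partial_X$ is injective if $R\neq\emptyset$, while for $R=\emptyset$
\begin{equation}\label{Kernel}
\Ker\partial_X=\{\,y\in H^0(F,X\otimes T')\ :\ y\in X\otimes T'_v\text{ for all }v\in\Sigma\,\}\ ,
\end{equation}
functorially in $X$. Taking $X=\bF_l$ gives {\bf 3}, since the conditions at $v\notin\Sigma$ are automatic by Lemma \ref{Local}.2.

Finally let $R=\emptyset$, so that $P_1$ has finite rank. Take the direct limit of \eqref{Kernel} over the finite submodules $X$ of $\L^\vee=\Map(G,\Ql/\Zl)$. On the left we obtain the kernel of $P_2\otimes_\L\L^\vee\ri P_1\otimes_\L\L^\vee$, which is the dual of $\Coker(P_1^*\ri P_2^*)$. On the right we have $H^0(F,\Map(G,W'))=W'(\F)$, and we obtain
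\[ B:=\{\,y\in W'(\F)\ :\ y\in W'(\F_w)_{div}\text{ for all }w\text{ above }\Sigma\,\}\ . \]
This group contains $W'(\F)_{div}$, which proves {\bf 4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
We first note that $P_2\ri P_1$ is injective. If $R\neq\emptyset$ this follows from Proposition \ref{Complex}.3 and Lemma \ref{Syzygy}.1. If $R=\emptyset$ its kernel is $(B^\vee)^*$, which is zero by Lemma \ref{Adjoint}.

{\bf 1.} Since $\L$ is Noetherian and $P_0$, $P_2$ have finite rank, $\S$ is finitely generated if and only if $P_1$ is. By Proposition \ref{Complex}.2 and Lemma \ref{Local}.2 this happens exactly when $A[l](F_v)=0$ for almost all $v\in R$. The homology at $P_2$ is zero and the homology at $P_0$ is torsion, so $\rank\S=\rank P_1-\rank P_0-\rank P_2$.

{\bf 2.} Put $Y:=P_1/P_2$. Then $\S\subset Y$ and $Y/\S$ embeds in $P_0$, so $\S$ and $Y$ have the same torsion submodule. If $R\ne\emptyset$, then $Y$ is free by Lemma \ref{Syzygy}.1. If $R=\emptyset$, then $Y$ is finitely generated and its transpose is $B^\vee$. The torsion submodule of $Y$ is the kernel of $Y\ri Y^{**}$, which is $\Ext^1_\L(B^\vee,\L)$ by \cite[5.4.9]{NSW}. By Lemma \ref{Adjoint} this is zero for $d\geq2$. For $d=1$ it is the Tate module of $B$, which equals that of $W'(\F)$. It is nonzero exactly when $W'(\F)$, or equivalently $W(\F)$, is infinite.

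{\bf 3.} Let $a$ be the dimension of the kernel of $P_2/\m P_2\ri P_1/\m P_1$. By Proposition \ref{Complex}.3 and Lemma \ref{Narrow} we have $a\le2g$, and $a=0$ in each of the three cases listed in the theorem. Write $P_2=P'\oplus\L^a$, with $P'$ free and $P'\ri P_1$ injective modulo $\m$. By Lemma \ref{Syzygy} the module $P_1/P'$ is free and the kernel of $P_1/P'\ri P_0$ is isomorphic to $\Omega^2(W(\F)^\vee)\oplus\L^J$. So there is an exact sequence
\[ 0\ri\L^a\ri\Omega^2(W(\F)^\vee)\oplus\L^J\ri\S\ri0\ . \]
The set $J$ is at most countable because $I^1$ is countable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
The module $N:=E[l^\infty](\F)^\vee$ is finite by \cite[Lemma 3.2]{BL}. So $c=0$ and $\S$ is torsion-free. As $G$ is pro-$l$, we have $N=0$ if and only if $E[l](F)=0$. A nonzero finite module over the regular local ring $\L$ has projective dimension $d+1$, and its second syzygy has projective dimension $d-1$. Theorem \ref{Main2}.3 now gives the freeness criterion. Finally, a torsion-free module is torsion if and only if it is zero, that is, if and only if it is finitely generated of rank $0$. By Theorem \ref{Main2}.1 and Lemma \ref{Local}.2 this amounts to $s=0$ and $c_v=0$ for all $v\in R$.
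\end{proof}

\begin{ex}
Let $p\neq2$ and $F=\ov\bF_p(t)$, and let $E$ be the curve $y^2=x(x-1)(x-t)$. It has multiplicative reduction at $0$ and $1$, reduction of type $I_2^*$ at $\infty$ and good reduction elsewhere. So $c_0=c_1=1$ and $c_\infty=0$. Its conductor has degree $4$, so $s=0$, and $E[l](F)\neq0$ only for $l=2$. For $\F=F(t^{1/l^\infty})$ we get $\S\simeq\L$. For $\F=F(t^{1/l^\infty},(1-t)^{1/l^\infty})$ we get $\S\simeq\L^2$ if $l$ is odd, while for $l=2$ the module $\S$ is torsion-free of rank $2$ and is not free. For the infinitely ramified $\Zl$-extension of \cite[Example A.2]{BL} we get $\S\simeq\L^{\mathbb N}$.
\end{ex}

\begin{ex}\label{Constant}
Let $\bF=\ov\bF_p$, let $C$ have genus $h\geq2$ and let $A$ be constant. An unramified $\Z_l^2$-extension is given by two classes $\chi_1,\chi_2\in H^1(C,\Zl)$ which are independent modulo $l$. Their cup product $\kappa\in H^2(C,\Zl)\simeq\Zl$ can take any value. Here $Sel_A(\F)_l=\Hom(H,W)$, where $H$ is the kernel of $\pi_1(C)\ri G$, and the five-term sequence in homology gives
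\[ \S_G\simeq\big(\Z_l^{2h-2}\oplus\Zl/\kappa\Zl\big)^{2g}\ . \]
So $\S$ depends on $\kappa$, although its rank and the torsion points do not.
\end{ex}

\subsection{Applications}
\subsubsection{Mordell-Weil ranks}
Once $\X$ is known to be torsion, the estimate $o(\delta_n)$ of Lemma \ref{Sublinear} improves to a power saving.

\begin{cor}\label{Growth}
In the setting of Theorem \ref{Main1},
\[ \rank A(F_n)\le\corank_\Zl Sel_A(F_n)_l=O\big([F_n:F]^{1-1/d}\big)\ . \]
\end{cor}

\begin{proof}
Replace $G$ by $G_2$, which is pro-$l$ and torsion-free. By Theorem \ref{Torsion} and Lemma \ref{Harris}, the first and third terms of \eqref{InfRes} have corank $O(\delta_n^{1-1/d})$.
\end{proof}

In the other case the Selmer groups of all the layers can be written down.

\begin{cor}
In the setting of Theorem \ref{Main2}, let $A=E$ be a non-isotrivial elliptic curve and suppose that $\S$ is finitely generated, of rank $\rho$. Then for every finite subextension $L$ of $\F/F$
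\[ Sel_E(L)_l\simeq(\Ql/\Zl)^{s_L}\ ,\qquad s_L=[L:F]\rho-\sum_{w}\corank_\Zl E[l^\infty](L_w)\ , \]
where $w$ runs through the places of $L$ above $R$. In particular $E(\F)$ is finite under the equivalent conditions of Corollary \ref{MainCor}.
\end{cor}

\begin{proof}
Apply Proposition \ref{Complex} to the trivial extension $L/L$. By Lemma \ref{Narrow} the map $P_2\ri P_1$ is injective modulo $l$, so $Sel_E(L)_l^\vee$ embeds in the free $\Zl$-module $P_1/P_2$. Its rank is given by Theorem \ref{Main2}.1 for $\F/L$, since $E[l^\infty](L)$ is finite and $\S$ has rank $[L:F]\rho$ over $\Zl[[\Gal(\F/L)]]$. If $\rho=0$, then $E(\F)$ is a torsion group, which for $G\simeq\Z_l^d$ is finite by \cite[Lemma 3.2]{BL}.
\end{proof}

\subsubsection{$L$-functions}
Keep the hypotheses of Theorem \ref{Main2} and let $R$ be finite. Fix models of $C$, $A$, $R$ and $\Sigma_0$ over a finite subfield of $\bF$. For a larger finite field $\bF_q\subset\bF$, write the Hasse-Weil $L$-function of $A/\bF_q(C)$, deprived of its Euler factors at $R$, as $L_R(A,z)=\mathcal L_q(q^{1-z})$. Then $\mathcal L_q(u)$ is a quotient of polynomials in $1+u\Zl[u]$, so it has a reduction $\ov{\mathcal L}_q\in\bF_l(u)$.

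\begin{prop}
For every sufficiently large finite field $\bF_q\subset\bF$ one has
\[ \rank_\L\S=\ord_{u=1}\ov{\mathcal L}_q(u)\ . \]
\end{prop}

\begin{proof}
Put $\mathcal H^i:=H^i_c(U\otimes_\bF\ov\bF_p,V')$ for $i=1,2$. Let $\mathcal H^0$ be the sum of the inertia invariants of $V'$ at the geometric points above $\Sigma_0$. By the trace formula
\[ \mathcal L_q(u)=\prod_{i=0}^2\det(1-u\Fr\,|\,\mathcal H^i)^{(-1)^{i+1}}\ . \]
The image of $G_{\bF_q}$ in $GL(\bigoplus\mathcal H^i)$ is the product of a pro-$l$ group and a finite cyclic group of order prime to $l$. For large $\bF_q$ the second factor is the image of $G_\bF$. Then $\dim(\mathcal H^i)^{G_\bF}$ is the number of eigenvalues of $\Fr$ on $\mathcal H^i$ which reduce to $1$. For $i=0$ this dimension is $\sum_{v\in\Sigma_0}c_v$. For $i=1,2$ it is, by Poincar\'e duality, $\corank H^1(\pi,W)$ and $c$ respectively. Now use Proposition \ref{Complex}.2 and Theorem \ref{Main2}.1.
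\end{proof}

For $\bF=\ov\bF_p$ all the eigenvalues reduce to $1$, and the rank is the degree of $\mathcal L_q$. This is the Euler characteristic which appears in \cite{El}.

\subsubsection{Pseudo-null submodules and $\mu$-invariants}
Now let $F$ be a global field and let $R$ be finite. Bandini and Valentino \cite[Theorem 4.1]{BV2} prove that, if $G$ has no element of order $l$ and $d\geq3$, then $\S$ has no nonzero pseudo-null submodule, under two hypotheses. The first is that $H^2(F_\Sigma/\F,W)=0$. The second is that the localization map
\[ \psi\colon H^1(F_\Sigma/\F,W)\ri\varinjlim_n\bigoplus_{w|\Sigma}H^1(F_{n,w},W) \]
is surjective. For $\F\supset\bF_p^{(l)}F$ both are proved in \cite{DKLL}.

\begin{cor}\label{PsNull}
Let $F$ be a global field, $R$ finite and $G$ pro-$l$ and torsion-free, with $d\geq2$. Then $H^2(F_\Sigma/\F,W)=0$ and $\psi$ is surjective. The module $\S$ has a nonzero pseudo-null submodule if and only if $d=2$, $R=\emptyset$ and $A[l^\infty](\F)$ is infinite.
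\end{cor}

\begin{proof}
For the first claim we argue as in \cite[\S4]{DKLL}. Let $\X'$ be the analogue of $\X$ for $A^t$. Jannsen's spectral sequence \cite{Ja2} gives an exact sequence
\[ \Ext^1_\L(W'(\F)^\vee,\L)\iri\varprojlim_nH^1(F_\Sigma/F_n,T')\ri(\X')^*\ . \]
The outer terms vanish by Lemma \ref{Adjoint} and Theorem \ref{Torsion}. By the Poitou-Tate sequence and the vanishing of the local groups $H^2(F_{n,w},W)$, both $\Coker\psi$ and $H^2(F_\Sigma/\F,W)$ are subquotients of the dual of the middle term. So they are zero, and the theorem of \cite{BV2} settles the case $d\geq3$.

If $d=2$, an open subgroup of $G$ maps onto $\Zl$. Hence $\F\supset\bF_p^{(l)}F$ by \cite[Proposition 4.3]{BL}, and $H:=\Gal(\F/\bF_p^{(l)}F)$ is isomorphic to $\Zl$. By Theorem \ref{Main2}.1, $\S$ is finitely generated over $\Zl[[H]]$. A $\L$-submodule of $\S$ is then pseudo-null if and only if it is $\Zl[[H]]$-torsion \cite{Ve}. The $\Zl[[H]]$-torsion submodule of $\S$ is stable under $G$ and is given by Theorem \ref{Main2}.2.
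\end{proof}

We end by showing that the vanishing of the $\mu$-invariant, proved in \cite{DKLL} for $\F\supset\bF_p^{(l)}F$, does not extend to the setting of Theorem \ref{Main1}. The construction follows Iwasawa's examples for class groups \cite{Iw}.

\begin{prop}\label{Mu}
Let $F$ be a global field and $A/F$ any nonzero abelian variety. There are a finite extension $K/F$ and a finitely ramified extension $\K/K$, whose group $G$ is a torsion-free pro-$l$ open subgroup of $PGL_2(\Zl)$, such that $Sel_A(\K)_l^\vee/l$ has rank at least $2g$ over $\bF_l[[G]]$.
\end{prop}

\begin{proof}
After enlarging $F$, choose a place $v$ of good reduction for $A$ and a non-isotrivial elliptic curve $E/F$ with good supersingular reduction at $v$. Let $\F$ be the extension cut out by $G_F\ri PGL(T_lE)$. Its group $G$ is open by Igusa's theorem (see \cite{BLV}). The decomposition group of $v$ is finite, because a power of Frobenius acts on $T_lE$ as a scalar. Enlarging $F$ again, we may assume that $A[l]$ and $\bmu_l$ are rational and that $G$ is pro-$l$ and torsion-free. Then $v$ splits completely in $\F$. Take $t\in F$ with $\ord_v(t)=1$ and put $K:=F(t^{1/l})$, $\K:=K\F$, so that $\Gal(\K/K)\simeq G$.

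Let $\mathcal R_n\subset H^1(F_n,A[l])$ consist of the classes which lie in the local Kummer image at every place not above $v$. At a place $w\nmid v$ the Kummer image has the same order as $H^0(F_{n,w},A[l])$. At each of the $\delta_n$ places above $v$ the order of $H^1(F_{n,w},A[l])$ is $l^{2g}$ times that of $H^0(F_{n,w},A[l])$. The Greenberg-Wiles formula \cite[8.7.9]{NSW} therefore gives $\dim\mathcal R_n\geq2g\,\delta_n$.

Over $KF_n$ a class of $\mathcal R_n$ becomes unramified above $v$. Its image in the cohomology of $W$ is then locally trivial there, since $A$ has good reduction. So $\mathcal R_n$ maps into $Sel_A(\K)_l[l]^{G_n}$. The kernel has dimension at most
\[ \dim\Hom(\Gal(\K/F_n),A[l])+\dim W(\K)/lW(\K)\ , \]
which is bounded because the groups $G_n$ have a bounded number of generators. The claim follows from Lemma \ref{Harris} with $\mathcal O=\bF_l$.
\end{proof}

\end{document}
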